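# Blow-up beyond the α/2 dissipation barrier for a transport equation with nonlocal velocity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study
$$u_t+\mathcal Vu\cdot\nabla u+\kappa\Lambda^\beta u=0\quad\text{in }\mathbb R^d,\qquad \mathcal V=\nabla\Lambda^{\alpha-2},\quad \Lambda=(-\Delta)^{1/2},\quad\kappa\ge0. \tag{1.1}$$

**Known results.** For $\kappa=0$ and $0<\alpha<2$, Dong [D] proved gradient blow-up for radial data, extending [CCF, BC]. For $\alpha<1$ he also observed that the $C^\alpha$ norm blows up. Silvestre–Vicol [SV] for $d=1$, and Jiu–Zhang [JZ] for $d\ge2$, proved blow-up without symmetry.

For $\kappa>0$ the scaling-critical order is $\beta=\alpha$, but blow-up was known only for
$$\beta<\alpha/2 .$$
See Li–Rodrigo [LR1, LR2], [D, Remark 1.4], [K, SV], and Zhang [Z1] for all $d\ge2$. The introductions of [Z1, Z2] survey the problem. To my knowledge, no blow-up has been proved with $\beta\ge\alpha/2$ for any $d$ and $\alpha\in(0,2)$. For $d=1$ and all $\alpha\in(0,2)$, Silvestre and Vicol conjectured that vanishing viscosity solutions stay bounded in $C^{\alpha/2}$. Such a bound would suggest that the barrier $\alpha/2$ is sharp.

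**New results.** We cross this barrier in every dimension. Let $H_d=\psi(1+d/2)-\psi(1)$, where $\psi$ is the digamma function. Let $k_d$ be the least even integer greater than $d/H_d$. Let $z_d$ be the positive root of $z^2+k_dH_dz=1$, and put
$$b_d=\frac{1+z_d^2}{2}>\frac12 .$$
For example, $k_1=2$, $b_1=0.656\ldots$, $b_2=0.527\ldots$ and $b_3=0.517\ldots$

**Theorem 1.** For every $d\ge1$ and $0<\alpha<1$ there are $h\in(0,\alpha)$ and a smooth, radial, strictly decreasing function $\bar u$ with the following property. For every $\kappa\ge0$ and $0<\beta<\alpha-h$, there are $a_0,T_*>0$ and a radial $0\le u_0\in C_c^\infty(\mathbb R^d)$ such that the solution of (1.1) is smooth on $[0,T_*)$ and
$$\frac{u(t,\ell y)-u(t,0)}{a_0\,\ell^{\,h}}\longrightarrow\bar u(y)\quad\text{in }C^2_{\rm loc}\text{ as }t\uparrow T_*,\qquad \ell=(1-t/T_*)^{1/(\alpha-h)}. \tag{1.2}$$
In particular $[u(t)]_{C^\sigma}\to\infty$ for every $\sigma\in(h,1]$. The profiles can be chosen so that:

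* **(a)** for each fixed $d$, $\ \liminf_{\alpha\to0}(\alpha-h)/\alpha\ge b_d$;
* **(b)** if $d=1$ and $0<\alpha\le1/5$, then $h<\alpha/2$.

For $d=1$, $u_0$ can be taken nonincreasing in $|x|$.

**Corollary 2.**

1. For every $d\ge 1$ and $b<b_d$ there is $\alpha_0>0$ such that (1.1) has finite-time blow-up from $C_c^\infty$ data whenever $0<\alpha<\alpha_0$ and $0<\beta\le b\alpha$. For $d=1$ this covers $\beta\le0.65\,\alpha$.
2. For $d=1$ and $0<\alpha\le1/5$, blow-up occurs at $\beta=\alpha/2$ and on an interval beyond it.
3. The $C^{\alpha/2}$ bound conjectured in [SV] fails for $0<\alpha\le1/5$, even for even, nonnegative data that are nonincreasing in $|x|$.

For item 3, take $\kappa=0$. The vanishing viscosity limit agrees with the smooth solution on $[0,T_*)$, and its $C^{\alpha/2}$ norm is unbounded as $t\uparrow T_*$.

The data are selected by a finite-dimensional shooting argument, and I make no claim about generic data. The case $\alpha=1$, $\beta\ge1/2$ is not settled here.

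**Method and credit.** We construct smooth inviscid self-similar profiles with $h<\alpha/2$ and treat the dissipation as a perturbation. For $d=\alpha=1$, such profiles were found numerically in [EF, W1, W2], and [W1] pointed out that they should give dissipative blow-up. Section 3 adapts the fixed-point idea of [HQWW]. The use of small $\alpha$ is inspired by [E]. Section 5 follows the finite-codimension stability strategy of [MRRS] (see also [HL]), with a weak-convergence step modelled on J. Ball's energy method. The main new step is Section 4, which constructs profiles containing a very thin front.

Throughout, $0<\alpha<1$.

## 2. The profile equation

### The kernel

By [D, Section 2 and the proof of Lemma 3.2], for radial $f$,
$$\mathcal Vf(x)=c_0\,x\int_0^\infty G(|x|/\rho)\,\rho^{-\alpha}f'(\rho)\,d\rho,\qquad c_0=c_0(d,\alpha)>0. \tag{2.1}$$
Here $G(r)$ is the mean of $|re_1-\omega|^{-d-\alpha}$ over the unit sphere of $\mathbb R^{d+2}$. It satisfies $G(1/r)=r^{d+\alpha}G(r)$ and
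$$G(r)=\sum_{j\ge0}g_jr^{2j}\quad(0\le r\le1),\qquad g_j=\frac{(\alpha/2)_j\,((d+\alpha)/2)_j}{j!\,(d/2+1)_j}>0 .$$
Put $K(s)=G(e^s)$. It is continuous, with $K(-\infty)=1$ and $K(+\infty)=0$. For $s>0$ put
$$A(s)=K'(-s),\qquad B(s)=-K'(s)=e^{-(d+\alpha)s}\big[(d+\alpha)K(-s)+A(s)\big].$$
Both are positive, $A$ is decreasing, and $e^{|s|}K'\in L^1(\mathbb R)$.

**Lemma 2.1.** Uniformly for $\alpha\le1/2$,
$$K(0)=1+\tfrac12\alpha H_d+O(\alpha^2),\quad K(s)=\min(1,e^{-ds})+O(\alpha),\quad \int(K-1)_+=O(\alpha), \tag{2.2}$$
$$A(s)=\tfrac d2(s^{-\alpha}-1)+O(\alpha s^{-\alpha})\ \ (s\le1),\qquad A(s)=O(\alpha)\ \ (s\ge1), \tag{2.3}$$
and $B\le d+A+C\alpha$.

*Proof.* Gauss's formula gives
$$K(0)=\frac{\Gamma(d/2+1)\Gamma(1-\alpha)}{\Gamma(d/2+1-\alpha/2)\Gamma(1-\alpha/2)},$$
and hence the first expansion. The rest of (2.2) follows from three facts: $1\le K(-s)\le K(0)$ for $s>0$; $K(s)=e^{-(d+\alpha)s}K(-s)$; and $\sum_{j\ge1}g_j/(2j)\le K(0)-1$.

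Next,
$$2jg_j=\alpha\frac{d+\alpha}{d+2j}\prod_{i=1}^{j-1}\Big(1+\frac\alpha{2i}\Big)\Big(1+\frac\alpha{d+2i}\Big)=(1+O(\alpha))\Big(\frac d2+O(1/j)\Big)\frac{(\alpha)_j}{j!}.$$
Since $(\alpha)_j/j!\le C\alpha j^{-1/2}$, summation gives
$$A(s)=\tfrac d2(1+O(\alpha))\big[(1-e^{-2s})^{-\alpha}-1\big]+O(\alpha).$$
This implies (2.3). The bound on $B$ follows from its formula. ∎

A **profile with exponent $h\in(0,\alpha)$** is a radial $\bar u\in C^\infty(\mathbb R^d)$, with $\bar u(0)=0$ and $\bar u'(r)<0$ for $r>0$, such that
$$U:=y+\mathcal V\bar u=P(|y|)\,y,\qquad \inf P>0,\qquad U\cdot\nabla\bar u=h\bar u,$$
$$|\nabla^j\bar u|\le C_j\langle y\rangle^{h-j},\qquad |\nabla^j\mathcal V\bar u|\le C_j\langle y\rangle^{1+h-\alpha-j}\qquad(j\ge0). \tag{2.4}$$
Here $\mathcal V\bar u$ is defined by (2.1).

### A mass variable

For $P\in C[0,1]$ put
$$\theta=\int_0^1P\,dm,\qquad h=\alpha\theta,\qquad \mu(m)=\int_0^m(1-P/\theta).$$
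For $c>0$, let $\mathcal P_c$ be the set of $P$ with $c\le P\le1$ and $\mu\ge c\,m(1-m)$. For $P\in\mathcal P_c$ define $\xi(m)$, up to an additive constant, by $d\xi/dm=P/(h\mu)$. Since $\mu\le\min(m,(1-m)/c)$,
$$d\xi/dm\asymp 1/(m(1-m))\quad\text{uniformly on }\mathcal P_c. \tag{2.5}$$
So $\xi$ maps $(0,1)$ onto $\mathbb R$. We regard all quantities as functions of $m$, of $\xi$, or of $r=e^\xi$.

The function $n=dm/d\xi$ is a probability density on $\mathbb R$, and
$$Pn=h\mu,\qquad \mu_\xi=n-\alpha\mu,\qquad n\le\alpha m/P. \tag{2.6}$$
Define
$$q=K*n,\quad\text{that is,}\quad q(m)=\int_0^1K(\xi(m)-\xi(m'))\,dm',\qquad q(0)=1,\quad q(1)=0.$$
Symmetrizing gives
$$\int_0^1q\,dm=\frac{1+E}2,\qquad E=\iint\big(K(\xi-\eta)+K(\eta-\xi)-1\big)\,n(\xi)n(\eta)\,d\xi\,d\eta. \tag{2.7}$$

**Lemma 2.2.** The map $P\mapsto q$ is continuous from $\mathcal P_c$ to $C[0,1]$ and has precompact range.

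*Proof.* Take $P_j\in\mathcal P_c$ and normalize $\xi_j(1/2)=0$. By (2.5), along a subsequence, $\xi_j\to\xi_\infty$ locally uniformly in $(0,1)$. Moreover $\xi_j(m_j)\to\xi_\infty(m)\in[-\infty,\infty]$ whenever $m_j\to m\in[0,1]$. Dominated convergence gives $q_j(m_j)\to q_\infty(m)$, so $q_j\to q_\infty$ uniformly. If $P_j\to P$, then $\xi_\infty$ is the function associated with $P$. ∎

**Lemma 2.3.** Suppose that $P\in\mathcal P_c$ satisfies $P=1-Qq$ for a constant $Q>0$, and that $k=h/P(0)$ is an even integer. Put $M=Qr^\alpha\mu$. Then $\bar u=-M/c_0$ is a profile with exponent $h$, and it vanishes to order exactly $k$ at $0$.

*Proof.* By (2.6), $M_\xi=Qe^{\alpha\xi}n$ and $PM_\xi=hM$. By (2.1), $\mathcal V\bar u=-Qq\,y$. This gives the profile equation. Also $h<\alpha$, since $P\le1$ and $P(0)<1$.

From $P_\xi=-QK'*n$ and (2.6), induction shows that $P,\mu,n$ are smooth in $\xi$ with bounded derivatives. As $\xi\to+\infty$ we have $\mu_\xi/\mu=h/P-\alpha\to h-\alpha<0$. Hence $n$ and $1-P=QK*n$ decay exponentially. Integrating $\mu_\xi/\mu$ then gives $\mu\le Ce^{(h-\alpha)\xi}$. Since $e^{|s|}K'\in L^1$, the same induction shows that $\mu$, $n$, $1-P$ and all their derivatives are $O(e^{(h-\alpha)\xi})$. This proves (2.4) away from the origin.

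Near the origin, view all functions as radial on $\mathbb R^{d+2}$. Then
$$1-P(x)=C\int_{\mathbb R^{d+2}}\frac{f(y)\,dy}{|x-y|^{d+\alpha}},\qquad f=\frac{M'(r)}r=\frac{hM}{r^2P}. \tag{2.8}$$
This is a Riesz potential of order $2-\alpha>1$. Since $rM'/M\to k\ge2$ as $r\to0$, we have $f\in L^p_{\rm loc}$ for all $p<\infty$. So $P$ is locally Hölder continuous, and
$$M(x)=C|x|^k\exp\int_0^1\Big(\frac h{P(tx)}-k\Big)\frac{dt}t .$$
The function $|x|^{k-2}$ is smooth. Thus, for noninteger $\sigma>0$, $P\in C^\sigma_{\rm loc}$ implies $f\in C^\sigma_{\rm loc}$, and then $P\in C^{\sigma+1}_{\rm loc}$ by (2.8). Hence $P$ and $M$ are smooth. ∎

## 3. Profiles with monotone $P$

**Proposition 3.1.** For every $d\ge1$ and $0<\alpha<1$ there is a profile with $\bar u''(0)<0$. If $d=1$ and $\alpha\le1/5$, it has $h<\alpha/2$.

*Proof.* **Existence.** Let $\Phi$ be the potential in (2.8) of the indicator of the unit ball, normalized by $\Phi(0)=1$. It is strictly decreasing. It is smooth near $0$, and $\Delta\Phi(0)<0$ by the divergence theorem. So $1-\Phi(r)\ge c_1\min(r,1)^2$ for some $c_1\in(0,1]$.

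Let $\mathcal S$ be the set of nondecreasing $P\in C[0,1]$ with
$$P\le1,\qquad \theta\ge c_1/3,\qquad P(0)=\alpha\theta/2,\qquad P(m)\le P(0)+m .$$
It is closed and convex, and it contains an affine function with $P(1)=1$. For $P\in\mathcal S$, $\mu$ is concave, and $\mu'\ge1/4$ on $[0,c_1/12]$. Hence $\mathcal S\subset\mathcal P_c$ for some $c$.

Let $P\in\mathcal S$ and $M=r^\alpha\mu$. Then $rM'/M=h/P\le2$, so $f=M'/r=hM/(r^2P)$ is nonincreasing. Thus $f$ is a superposition of indicators of balls, and there is a probability measure $\pi$ with
$$q(r)=\int\Phi(r/R)\,d\pi(R),\qquad m(r)=\int\min(r/R,1)^{2-\alpha}\,d\pi(R).$$
So $q$ is nonincreasing, and $q\le1-c_1m^2$ by Jensen's inequality. Also $q\ge1-m$, because $K\ge1$ on $(-\infty,0]$. Put
$$\bar q=\int_0^1q\,dm,\qquad \hat\theta=\frac{1-\bar q}{1-\alpha\bar q/2},\qquad Q=1-\frac{\alpha\hat\theta}2,\qquad \hat P=1-Qq .$$
Then $\int_0^1\hat P=\hat\theta\ge c_1/3$ and $\hat P\in\mathcal S$. By Lemma 2.2 and Schauder's theorem, $P\mapsto\hat P$ has a fixed point. Lemma 2.3 applies with $k=2$.

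**The exponent.** Let $d=1$ and $\alpha\le1/5$, and suppose that $\theta\ge1/2$. By (2.7),
$$1+E=\frac{2(1-\theta)}{1-\alpha\theta/2},\qquad\text{so}\qquad E\le\frac{\alpha}{4-\alpha}.$$
With $L=1-E$, this gives
$$\frac E{L^2}\le\frac{\alpha(4-\alpha)}{(4-2\alpha)^2}<0.294\,\alpha. \tag{3.1}$$

We now derive a contradictory lower bound. We have $\theta-P(0)=QL/2$, and so $P(0)=QL\alpha/(4-2\alpha)$. From $P\le P(0)+Qm$ we get $\theta\mu\ge Qm(L-m)/2$. Writing $m=Lx$ with $0<x<1$, we obtain
$$(1+\alpha)\frac{d\xi}{dx}\le\frac{p_1}x+\frac{p_2}{1-x},\qquad p_1=\frac{1+\alpha}{2-\alpha}\le\frac23,\quad p_2=\frac2\alpha+2+p_1 .$$
The kernel in (2.7) is at least $e^{-(1+\alpha)|\xi-\eta|}$. Therefore
$$\frac E{L^2}\ge2\iint_{0<x<x'<1}\Big(\frac x{x'}\Big)^{p_1}\Big(\frac{1-x'}{1-x}\Big)^{p_2}dx'\,dx .$$
Substitute $x'=x+(1-x)y$ and use $(1+w)^{-p_1}\ge(1+p_1w)^{-1}$. Then apply Jensen's inequality in $y$ with the density $(p_2+1)(1-y)^{p_2}$, whose mean is $1/(p_2+2)$. The result is
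$$\frac E{L^2}\ge\frac2{p_2+1}\int_0^1\frac{x(1-x)\,dx}{x+\rho(1-x)},\qquad \rho=\frac{p_1}{p_2+2}\le\frac1{22}.$$
The prefactor is at least $30\alpha/41$. The integral is at least
$$\frac{22}{21}\Big(\frac12+\frac1{21}-\frac{22}{441}\log22\Big)>0.41 .$$
So $E/L^2>0.3\,\alpha$, contradicting (3.1). ∎

## 4. Profiles with a thin front

**Proposition 4.1.** Fix $d\ge1$. For all small $\alpha$ there is a profile that vanishes to order $k_d$ at $0$ and satisfies
$$h/\alpha\le\tfrac12(1-z_d^2)+o(1)\qquad(\alpha\to0).$$

*Proof.* Write $H=H_d$ and $k=k_d$. Since $dz_d/(1-z_d^2)=d/(kH)<1$, we can fix $z_1\in(z_d,1)$ and $\gamma$ with
$$\frac{dz_1}{1-z_1^2}<\gamma<1 .$$
Then $z_1<2/3$. Put
$$\Gamma=\gamma/z_1,\quad T=2+\frac6{1-\gamma},\quad \delta=\alpha^{1/3},\quad \varepsilon_-=e^{-T/\alpha},\quad \varepsilon_+=\alpha^{7/6}.$$
Constants and $o(1)$ terms below depend only on $d,z_1,\gamma$.

**Step 0: the fixed-point problem.** Given $n$ as in Section 2 and $\varepsilon\in[\varepsilon_-,\varepsilon_+]$, put
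$$Q=\frac{1-\varepsilon}{\max q},\qquad W(\xi)=\int_{-\infty}^\xi\big(1-e^{-d(\xi-\eta)}\big)n(\eta)\,d\eta .$$
The function $W$ is nondecreasing, and $0\le W\le m$. Since $1\le\max q\le K(0)$, (2.2) gives
$$|1-Qq-W|\le C_1\alpha,\qquad C_1=C_1(d). \tag{4.1}$$

Let $\mathcal S$ be the nonempty closed convex set of $P\in C[0,1]$ with
$$\max(\varepsilon_-,m-\tfrac34)\le P\le\min(1,m+C_1\alpha),\qquad P(m')\ge P(m)-2C_1\alpha\ \text{ for }m'\ge m .$$
For such $P$ we have $\theta\ge1/32$ and
$$\theta\mu(m)=\int_0^m\!\!\int_m^1\big(P(m'')-P(m')\big)\,dm''\,dm'.$$
Replacing $P$ by its running maximum changes the right side by at most $2C_1\alpha\,m(1-m)$. After this replacement it is concave in $m$ and vanishes at $0$ and $1$. It is at least a positive constant at $m=1/2$, as one sees from the region $m'<1/16$, $m''>15/16$. Hence, for small $\alpha$, $\mathcal S\subset\mathcal P_{c(\alpha)}$.

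Normalize $\xi$ so that $m=\delta$ at $\xi=0$, and let $z$ be the value of $m$ at $\xi=\delta$. The number $z$ measures the mass of the front, and it depends continuously on $P$. Define
$$\hat P=\max(1-Qq,\ m-\tfrac34),\qquad F=\min\Big(\frac h{1-Q}-k,\ z_1-z\Big).$$
Let $\hat\varepsilon$ be the point of $[\varepsilon_-,\varepsilon_+]$ nearest to $\varepsilon-F$. By (4.1), $\hat P\in\mathcal S$. By Lemma 2.2 and Schauder's theorem, $(P,\varepsilon)\mapsto(\hat P,\hat\varepsilon)$ has a fixed point. There $P\ge\varepsilon$, and one of the following holds:

* (i) $F=0$;
* (ii) $F<0$ and $\varepsilon=\varepsilon_+$;
* (iii) $F>0$ and $\varepsilon=\varepsilon_-$.

**Step 1: structure of the fixed point, and exclusion of (ii).** By (4.1) and (2.6),
$$P\ge\delta(1-e^{-d\delta})-C_1\alpha\ge c\delta^2\quad\text{and}\quad n\le C\delta\qquad\text{for }\xi\ge\delta. \tag{4.2}$$
So $n$ has mass $\delta$ on $(-\infty,0)$, mass $z-\delta$ on $[0,\delta]$, and density $O(\delta)$ on $(\delta,\infty)$.

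In case (ii), (2.6) gives $m_\xi/m\le\alpha^{-1/6}$, and so $z\le3\delta$. In the other cases $F\ge0$, so $z\le z_1$. Thus $z\le z_1<2/3$ in all cases. Now
$$m-W=\int_{-\infty}^\xi e^{-d(\xi-\eta)}n\,d\eta\le z+C\delta,$$
so $1-Qq>m-3/4$. The cutoff is therefore inactive:
$$P=1-Qq,\qquad \min P=\varepsilon .$$

For $m\le z$ we have $W\le C\delta$. Therefore
$$P\le C\delta\quad\text{and}\quad\mu=m(1+O(\delta))\qquad(0\le m\le z). \tag{4.3}$$
The kernel in (2.7) is $e^{-d|\xi-\eta|}+O(\alpha)$. Hence $E=z^2+O(\delta)$, and
$$\theta=\tfrac12(1-z^2)+O(\delta). \tag{4.4}$$
By (2.2) and (4.2), $\max q-1\le(K(0)-1)z+C\alpha\delta$. Hence
$$P(0)=1-Q=\max q-1+o(\alpha)\le\alpha\big(\tfrac12Hz+o(1)\big). \tag{4.5}$$
In case (ii), $z\le3\delta$ forces $h/P(0)\to\infty$, so $F>0$. This excludes (ii).

**Step 2: an equation inside the front.** Put $\lambda=\alpha\log(1/P)\in[0,T]$. From now on primes on $\lambda$ and $Y$ denote $d/dm$. By (2.6), $\theta\mu\lambda'=-P_\xi=QK'*n$. Thus, on $(0,z]$,
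$$m\lambda'=D\,(J_+-J_-),\qquad D=\frac{dQm}{2\theta\mu}=\frac{d+o(1)}{1-z^2}\in[\tfrac12,\Gamma], \tag{4.6}$$
where
$$J_+=\frac2d\int_0^\infty A(s)\,n(\xi+s)\,ds,\qquad J_-=\frac2d\int_0^\infty B(s)\,n(\xi-s)\,ds .$$
We claim that, on $(0,z]$,
$$J_+\le(z+C\delta)(e^\lambda-1)+C\alpha,\qquad J_-\le m(e^\lambda+1+C\alpha). \tag{4.7}$$

We have $|K'(s)|\le C\max(1,|s|^{-\alpha})$, $n\le1/\varepsilon$ and $\int n=1$. Splitting the convolution at $|s|=\varepsilon$ gives $|P_\xi|\le C\varepsilon^{-\alpha}\le Ce^T$.

Fix $\xi$ and let $s_0=c_2P(\xi)$, with $c_2$ a small constant. On $[\xi-s_0,\xi+s_0]$ we have $P\ge P(\xi)/2$. By (2.6), $m\le2m(\xi)$ and $n\le4\alpha m(\xi)/P(\xi)$ there. So the range $s\le s_0$ contributes at most $C\alpha m$ to $J_\pm$.

For $s\ge s_0$, Lemma 2.1 and $s_0^{-\alpha}=e^\lambda+O(\alpha)$ give
$$\tfrac2dA(s)\le e^\lambda-1+C\alpha,\qquad \tfrac2dB(s)\le e^\lambda+1+C\alpha .$$
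The mass to the left of $\xi$ is $m$. The mass in $[\xi,\xi+1]$ is at most $z+C\delta$, and $A=O(\alpha)$ for $s\ge1$. This proves (4.7).

**Step 3: exclusion of (iii).** Suppose that $\varepsilon=\varepsilon_-$, so that $\max\lambda=T$. By (4.2), $\lambda=o(1)$ on $[z,1]$. By (4.6) and (4.7),
$$-\lambda'\le3\Gamma e^\lambda\quad\text{on }(0,z]. \tag{4.8}$$
Let $m_1<z$ be the last point where $\lambda=T-1$. By (4.8), $m_1\ge e^{-T}/(3\Gamma)$. On $[m_1,z]$ define
$$\lambda_*(m)=\min_{[m_1,m]}\lambda .$$
This function is Lipschitz and nonincreasing. At almost every point, either $\lambda_*'=0$, or $\lambda_*=\lambda$ and $\lambda_*'=\lambda'$.

Let $m_1\le m<m'\le z$. On $[m,m']$ we have $P\le e^{-\lambda_*(m')/\alpha}$ and $h\mu\ge c\alpha$. Hence
$$\xi(m')-\xi(m)\le\min\big(\delta,\ C\alpha^{-1}e^{-\lambda_*(m')/\alpha}\big).$$
By (2.3) it follows that $J_+(m)\ge\int_m^z(e^{\lambda_*}-1)-o(1)$. Combining this with (4.6) and (4.7), we get almost everywhere
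$$-m\lambda_*'\le\Gamma\max(Y,0),\qquad Y(m)=m(e^{\lambda_*}+1)-\int_m^z(e^{\lambda_*}-1)+\omega, \tag{4.9}$$
where $\omega=o(1)$ is a constant.

Now $\Gamma Y(z)\le2\gamma+o(1)<1+\gamma$, and
$$Y'=e^{\lambda_*}(2+m\lambda_*')\ge e^{\lambda_*}\big(2-\Gamma\max(Y,0)\big).$$
So $Y$ decreases as $m$ decreases from $z$, and $\Gamma Y<1+\gamma$ on all of $[m_1,z]$. Using (4.8),
$$Y'\ge(1-\gamma)e^{\lambda_*}\ge-\frac{1-\gamma}{3\Gamma}\lambda_*',\qquad\text{so}\qquad \Gamma Y(m)\le2-\frac{1-\gamma}3\big(\lambda_*(m)-\lambda_*(z)\big).$$
By (4.9), $\lambda_*'=0$ almost everywhere on the set where $\lambda_*>\lambda_*(z)+6/(1-\gamma)$. Therefore
$$T-1=\lambda_*(m_1)\le\frac6{1-\gamma}+o(1),$$
contradicting the choice of $T$. So case (i) holds: $F=0$.

**Step 4: exclusion of $z=z_1$.** Suppose that $z=z_1$. By (4.3), $\lambda\ge c\alpha\log(1/\alpha)$ on $(0,z]$, so $\alpha=o(e^\lambda-1)$ there. With $\gamma_1=(1+\gamma)/2<1$, (4.6) and (4.7) give
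$$m\lambda'\le\gamma_1(e^\lambda-1)-\tfrac12J_- . \tag{4.10}$$

Since $B\ge d/2$ on $(0,\delta]$, we have $\frac12J_-\ge\frac12(m-\delta)\ge z/5$ for $m\in[z/2,z]$. If $e^\lambda-1\le z/100$ throughout this interval, then $\lambda'\le-0.19$ there, and $\lambda$ would become negative. Hence $\lambda(m_2)\ge c$ for some $m_2\in[z/2,z]$.

By (4.10), $(1-e^{-\lambda})m^{-\gamma_1}$ is nonincreasing. So $\lambda\ge c\,m^{\gamma_1}$ on $(0,m_2]$. Fix $1<p<1/\gamma_1$. On $[\alpha^p,\delta]$ we then have $P\le\exp(-c\alpha^{p\gamma_1-1})$, and therefore
$$|\xi(\alpha^p)|=\int_{\alpha^p}^\delta\frac{P}{h\mu}\,dm\le\delta .$$
Evaluating $q$ at $m=\alpha^p$ gives
$$\max q-1\ge-\alpha^p+(z-\alpha^p)\big(K(-2\delta)-1\big)=\alpha\big(\tfrac12Hz-o(1)\big).$$
Here we used $K(0)-K(-2\delta)=\int_0^{2\delta}A=o(\alpha)$, which follows from (2.3). By (4.4) and (4.5),
$$\frac h{P(0)}\le\frac{1-z_1^2}{Hz_1}+o(1)<k,$$
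because $z_1>z_d$. This gives $F<0$, a contradiction.

**Conclusion.** We have $F=0$ and $z<z_1$, so $h/P(0)=k$. Lemma 2.3 gives a profile. By (4.4) and (4.5), $1-z^2\le kHz+o(1)$. Hence $z\ge z_d-o(1)$, and (4.4) gives the bound on $h/\alpha=\theta$. ∎

## 5. From a profile to dissipative blow-up

**Proposition 5.1.** Let $\bar u$ be a profile with exponent $h$. Let $\kappa\ge0$ and $0<\beta<\alpha-h$. Then (1.2) holds for some radial $0\le u_0\in C_c^\infty$. If $\bar u''(0)<0$, then $u_0$ can be taken radially nonincreasing.

Theorem 1 follows from Propositions 3.1, 4.1 and 5.1. Use the profile of Section 4 for sufficiently small $\alpha$, and that of Section 3 otherwise. For $d=1$ both have $\bar u''(0)<0$.

We use the standard local theory (cf. [D, Section 4] and [Z1, Section 3]). Data in $W^{1,1}\cap H^\infty$ give a unique solution in this class. It preserves radial symmetry, depends continuously on the data in each $H^j$, and continues while $\|\nabla u\|_\infty+\|\nabla\mathcal Vu\|_\infty$ is bounded. The usual energy method proves this in every dimension, with differences estimated in $L^1\cap L^\infty$, because
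$$\|\mathcal Vu\|_\infty\le C\|u\|_{L^1\cap L^\infty},\qquad \|\nabla\mathcal Vu\|_{H^{j-1}}\le C\|u\|_{H^j}.$$

Set
$$u(t,x)=a_0e^{-h\tau}w(\tau,e^\tau x),\qquad t=T_*(1-e^{-(\alpha-h)\tau}),\qquad T_*=\frac1{a_0(\alpha-h)} .$$
Then $\phi=w-\bar u$ solves
$$\phi_\tau=\mathcal L\phi-\mathcal V\phi\cdot\nabla\phi-\nu\Lambda^\beta w,\qquad \nu(\tau)=\frac\kappa{a_0}e^{-(\alpha-h-\beta)\tau}, \tag{5.1}$$
where
$$\mathcal L\phi=h\phi-U\cdot\nabla\phi-\mathcal K\phi,\qquad \mathcal K\phi=\mathcal V\phi\cdot\nabla\bar u .$$

### The linear problem

The matrix $\nabla U$ is symmetric, and its eigenvalues are among $P$ and $P+rP'$. Since $rP'\to0$ at $0$ and at $\infty$, we can choose a smooth, positive, radially nonincreasing weight $\omega$, constant near $0$ and near $\infty$, such that
$$\lambda_{\min}(\nabla U)-U\cdot\nabla\log\omega\ge\tfrac12\inf P>0. \tag{5.2}$$

Fix $\vartheta\in(h,\alpha)$, $s=d/2+\vartheta$, and a large integer $N\ge d+4$. Let $X$ be the Hilbert completion of the radial $C_c^\infty$ functions for the norm
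$$\|\phi\|^2=\|\phi\|_{\dot H^s}^2+\int\omega^{2N}|\nabla^N\phi|^2 .$$
By Cauchy–Schwarz, $\||\zeta|^\sigma\hat\phi\|_{L^1}\le C\|\phi\|$ for $\vartheta<\sigma<N-d/2$. So elements of $X$ are $C^3$ functions modulo constants, and
$$\|\nabla\phi\|_{W^{1,\infty}}+\|\nabla\mathcal V\phi\|_\infty+\|\nabla\Lambda^\beta\phi\|_\infty\le C\|\phi\|. \tag{5.3}$$
Let $Z$ be the completion of the radial $C_c^\infty$ vector fields in $\dot H^{s+1-\alpha}\cap\dot H^N$. Fields $b\in Z$ satisfy
$$|b(y)|\le C\|b\|_Z|y|^{1+\vartheta-\alpha},\qquad \|\widehat{\nabla b}\|_{L^1}\le C\|b\|_Z .$$
The operator $\mathcal V$ extends to a bounded map $X\to Z\cap\dot H^{N+1-\alpha}$.

Let $1=\sum_{j\ge0}\varphi_j$ be a radial dyadic partition of unity, with $\varphi_j$ supported where $\langle y\rangle\asymp2^j$. By (2.4) and scaling,
$$\|\varphi_j\bar u\|_{\dot H^\sigma}\le C2^{j(h+d/2-\sigma)}\qquad(\sigma\ge0). \tag{5.4}$$
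So $\bar u$ and $\Lambda^\beta\bar u$ lie in $X$, and likewise $y\cdot\nabla\bar u$. By dominated convergence, the extension of $\mathcal V$ agrees on $\bar u$ with (2.1).

**Lemma 5.2.**

1. $\mathcal K$ is compact on $X$.
2. $|\langle b\cdot\nabla\phi,\phi\rangle|\le C\|b\|_Z\|\phi\|^2$.
3. For $N$ large, $\mathfrak q(\phi)=\langle\mathcal L\phi,\phi\rangle$ extends to a bounded quadratic form on $X$. There are $c_*>0$ and a compact self-adjoint $\mathcal R$ with
$$\mathfrak q(\phi)\le-c_*\|\phi\|^2+\langle\mathcal R\phi,\phi\rangle .$$

*Proof.* (1) Let $R=2^j$ and $\sigma\in\{s,N\}$. On a fixed ball, the $H^{\sigma+1-\alpha}$ norm of $(\mathcal V\phi)(R\,\cdot)$ is at most $CR^{\sigma+1-\alpha-d/2}\|\phi\|$. By (2.4) and scaling,
$$\|\varphi_j\mathcal K\phi\|_{\dot H^\sigma}\le CR^{h-\alpha}\|\phi\| .$$
Each $\varphi_j\mathcal K$ is compact by Rellich's theorem, since $\alpha<1$. The sum converges in operator norm.

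(2) By density we may take $b$ and $\phi$ smooth with compact support. After symmetrization in Fourier variables, the $\dot H^s$ part has multiplier $\zeta'|\zeta|^{2s}-\zeta|\zeta'|^{2s}$ against $\hat b(\zeta-\zeta')\hat\phi(\zeta')\overline{\hat\phi(\zeta)}$. For $|\zeta'|\le|\zeta|$ its size is at most
$$C|\zeta-\zeta'|\,|\zeta|^s|\zeta'|^s+C|\zeta-\zeta'|^{s+1-\alpha}|\zeta'|^\alpha|\zeta|^s ,$$
and the other case is symmetric. Young's inequality gives the required bound.

The top-order part equals
$$\int\omega^{2N}\Big[N\big(\nabla b\,\nabla^N\phi\big)\!:\!\nabla^N\phi-\big(\tfrac12\operatorname{div}b+Nb\cdot\nabla\log\omega\big)|\nabla^N\phi|^2\Big]+\text{remainder}, \tag{5.5}$$
where $\nabla b$ acts on one index. The displayed integral is bounded by $C\|\nabla b\|_\infty\|\phi\|^2$. The remainder pairs $\nabla^N\phi$ with products $\nabla^jb\,\nabla^{N+1-j}\phi$, $2\le j\le N$. Estimate the factor with fewer derivatives in $L^\infty$ and the other in $L^2$.

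(3) For $b\in C_c^\infty$, the $\dot H^s$ part and the remainder are compact forms in $\phi$, by Rellich's theorem. By the bounds in (2), the same holds for every $b\in Z$, and so for $b=\mathcal V\bar u$.

Hence, modulo compact forms, the $\dot H^s$ part of $\mathfrak q$ is $(h-\vartheta)\|\phi\|^2_{\dot H^s}$. By (5.5) with $b=U$ and by (5.2), the top-order part is, modulo compact forms, at most
$$\Big(h+\tfrac12\|\operatorname{div}U\|_\infty-\tfrac N2\inf P\Big)\int\omega^{2N}|\nabla^N\phi|^2 .$$
Choose $N$ so that the bracket is negative. ∎

The transport group $S_0(\tau)$ of $h-U\cdot\nabla$ preserves radial $C_c^\infty$ functions. By the form bounds it extends to a $C_0$-group on $X$, and these functions form a core. So $\mathcal L$ generates a group $S(\tau)$, and
$$\tfrac{d}{d\tau}\|S(\tau)\phi\|^2=2\mathfrak q(S(\tau)\phi).$$
The operator $\mathcal L-\mathcal R$ generates a semigroup of norm at most $e^{-c_*\tau}$. By Duhamel's formula it differs from $S(\tau)$ by a compact operator. Thus $S$ is quasi-compact.

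By [EN, Section V.3], there are complementary bounded projections $\Pi_u,\Pi_s$ commuting with $S$ such that $X_u=\Pi_uX$ is finite-dimensional, the spectrum of $\mathcal L|_{X_u}$ lies in $\{\operatorname{Re}\ge0\}$, and $S(\tau)\Pi_s$ decays exponentially. Fix $a>0$ and $C_0\ge1$ with $2a\le\min(c_*,\alpha-h-\beta)$ and
$$\|S(\tau)\Pi_s\|\le C_0e^{-2a\tau},\qquad \|S(-\tau)\Pi_u\|\le C_0e^{a\tau/2}\qquad(\tau\ge0). \tag{5.6}$$

### The nonlinear problem

Radial solutions with $w\in W^{1,1}\cap H^\infty$ satisfy
$$\tfrac12\tfrac d{d\tau}\|\phi\|^2\le\mathfrak q(\phi)+C\|\phi\|^3+C\nu\big(\|\phi\|+\|\phi\|^2\big). \tag{5.7}$$
Indeed, $\phi$ is a mild solution of $\phi_\tau=(h-y\cdot\nabla)\phi+f$, with
$$f=-\mathcal Vw\cdot\nabla\phi-\mathcal K\phi-\nu\Lambda^\beta w\in C_\tau X .$$
The quadratic form of $h-y\cdot\nabla$ is bounded, so the energy identity holds by density. Lemma 5.2(2) applies to $\langle\mathcal Vw\cdot\nabla\phi,\phi\rangle$, as one sees by replacing $\bar u$ with partial sums of $\sum\varphi_j\bar u$. Splitting $\mathcal Vw=\mathcal V\bar u+\mathcal V\phi$ gives the first two terms of (5.7).

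For the dissipation, use $\Lambda^\beta\bar u\in X$ and $\langle\Lambda^\beta\phi,\phi\rangle_{\dot H^s}\ge0$. The pointwise inequality $2g\Lambda^\beta g\ge\Lambda^\beta(g^2)$ of [CC], applied to the components $g$ of $\nabla^N\phi$, gives
$$\int\omega^{2N}g\Lambda^\beta g\ge\tfrac12\int g^2\Lambda^\beta(\omega^{2N})\ge-C\|g\|_{L^2}^2 .$$
This proves (5.7).

**Lemma 5.3.** For every $\tau_0>0$ there is $\delta_*>0$ with the following property. If $\|\phi(0)\|\le\delta\le\delta_*$ and $\nu(0)\le\delta^2$, then the solution exists on $[0,\tau_0]$, satisfies $\|\phi\|\le C(\tau_0)\delta$ there, and
$$\|\phi(\tau_0)-S(\tau_0)\phi(0)\|\le3e^{-c_*\tau_0}\delta .$$

*Proof.* Existence and the first bound follow from (5.7), (5.3) and the continuation criterion.

Suppose the last bound fails for solutions $\phi_i$ with $\delta_i\to0$. Put $\psi_i=(\phi_i-\phi_i(\tau,0))/\delta_i$. These are bounded in $X$. By (5.1) and (5.3) they are uniformly Lipschitz in $(\tau,y)$ on compact sets. So a subsequence converges to some $\psi$, locally uniformly and weakly in $X$ for each $\tau$.

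Integrating along the flow of $U$ gives, locally uniformly,
$$\psi_i(\tau)=S_0(\tau)\psi_i(0)-\int_0^\tau S_0(\tau-\sigma)\mathcal K\psi_i(\sigma)\,d\sigma+O(\delta_i).$$
Passing to the limit, $\psi(\tau)=S(\tau)\psi(0)$.

The form $\mathfrak q+c_*\|\cdot\|^2$ is a compact form minus a bounded nonnegative form. It is therefore weakly upper semicontinuous. By (5.7), Fatou's lemma and the linear energy identity,
$$\limsup_i\Big(e^{2c_*\tau_0}\|\psi_i(\tau_0)\|^2-\|\psi_i(0)\|^2\Big)\le e^{2c_*\tau_0}\|\psi(\tau_0)\|^2-\|\psi(0)\|^2 .$$
Since $\|\psi_i(0)\|\le1$, weak convergence gives
$$\limsup_i\|\psi_i(\tau_0)-\psi(\tau_0)\|\le e^{-c_*\tau_0}.$$
The same argument applies to $S(\tau)\psi_i(0)$, which has the same weak limit. So
$$\limsup_i\|\psi_i(\tau_0)-S(\tau_0)\psi_i(0)\|\le2e^{-c_*\tau_0},$$
a contradiction. ∎

*Proof of Proposition 5.1.* Choose $\tau_0$ so that $\rho=e^{-a\tau_0}$ satisfies $36C_0^2\rho\le1$. Write $S=S(\tau_0)$. Take $\delta\le\delta_*/2$ small and put $\delta_j=\delta\rho^j$. Choose $a_0$ with $\kappa/a_0\le\delta^2$. Then $\nu(j\tau_0)\le\delta_j^2$ for all $j$.

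**The data.** By density there is a linear map $J$ from $X_u$ to the radial $C_c^\infty$ functions with $\Pi_uJ=I$ and $\|J\|\le2$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
$$w_R(r)=-\int_r^\infty\bar u'(\sigma)\chi(\sigma/R)\,d\sigma .$$
Then $0\le w_R\in C_c^\infty$, and $\|w_R-\bar u\|\le CR^{h-\vartheta}$ as in (5.4).

For $p$ in the ball $\mathcal B=\{p\in X_u:\|p\|\le\delta/(6C_0)\}$, take
$$w(0)=w_R+J\big(p-\Pi_u(w_R-\bar u)\big).$$
Write $\phi_j=\phi(j\tau_0)$. Then $\Pi_u\phi_0=p$, and $\|\phi_0\|\le\delta/(2C_0)$ for $R$ large.

The correction $J(\cdots)$ is supported in a fixed ball and is $O(\delta)$ in $C^2$. So $w(0)\ge0$ for small $\delta$ and large $R$. If $\bar u''(0)<0$, then $w_R'\le-cr$ on that ball, so $w(0)$ is also nonincreasing.

**The choice of $p$.** Define
$$\chi_j(p)=\prod_{i\le j}\chi\big(\|\phi_i\|/\delta_i\big),\qquad \mathcal E_j(p)=\chi_j(p)\,(\phi_{j+1}-S\phi_j),$$
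both being set to zero once a factor vanishes. If $\chi_j>0$, then $\|\phi_j\|\le2\delta_j$. By Lemma 5.3, $\phi_{j+1}$ then exists, and
$$\|\mathcal E_j\|\le6\rho^2\delta_j\chi_j\le6\rho\,\delta_{j+1}.$$
By induction, $\chi_j$ and $\mathcal E_j$ are continuous on $\mathcal B$.

By (5.6), the map
$$p\mapsto-\sum_{i\ge0}S^{-i-1}\Pi_u\mathcal E_i(p)$$
is continuous, and its values have norm at most $6C_0\rho\delta\le\delta/(6C_0)$. Brouwer's theorem gives a fixed point $p\in\mathcal B$.

For this $p$, suppose that $\chi_i=1$ for all $i<j$. Then
$$\phi_j=S^j\Pi_s\phi_0+\sum_{i<j}S^{j-1-i}\Pi_s\mathcal E_i-\sum_{i\ge j}S^{j-1-i}\Pi_u\mathcal E_i .$$
By (5.6),
$$\|\phi_j\|\le\big(\tfrac12+8C_0\rho+6C_0\rho\big)\delta_j\le\delta_j ,$$
so $\chi_j=1$. By induction the solution exists for all $\tau\ge0$, and Lemma 5.3 gives $\|\phi(\tau)\|\le C\delta e^{-a\tau}$. With (5.3) and $\ell=e^{-\tau}$, this is (1.2). ∎
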